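\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}

\begin{document}

\title[]{Short proofs of the stability and instability theorems for pseudo-K\"ahler and neutral Calabi-Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pseudo-K\"ahler metric; neutral Calabi-Yau structure; holomorphic deformation; elliptic bundle; self-dual form}

\begin{abstract}
Latorre and Ugarte showed that the existence of a pseudo-K\"ahler metric persists under small deformations of a compact complex surface, that it need not persist in any complex dimension $n\geq 3$, and that the neutral K\"ahler and neutral Calabi-Yau properties need not persist in any even dimension $n\geq 4$. We give short proofs of these theorems. All the instability statements follow from one observation: on an elliptic bundle over a torus with constant curvature $\kappa$ of type $(1,1)$, a pseudo-K\"ahler metric forces $\kappa\wedge\kappa=0$. Stability for surfaces follows from the Riemannian Hodge decomposition of one self-dual form.
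\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{intro}

\noindent
Let $X=(M,J)$ be a compact complex manifold of complex dimension $n$. A \emph{pseudo-K\"ahler form} on $X$ is a closed, non-degenerate, real $(1,1)$-form $F$. It determines a pseudo-Riemannian metric of signature $(2p,2q)$, with $p+q=n$, whose Levi-Civita connection $\nabla$ satisfies $\nabla J=0$. The metric is \emph{neutral K\"ahler} if $p=q$. It is \emph{neutral Calabi-Yau} if, in addition, $X$ carries a nowhere vanishing $(n,0)$-form $\Phi$ with $\nabla\Phi=0$ (see \cite{FPPS}). A property is \emph{stable} if it passes from $X$ to all sufficiently small deformations of $X$.

For definite metrics, stability is a theorem of Kodaira and Spencer \cite{KS}. The indefinite case was settled by Latorre and Ugarte \cite{LU}; see \cite{LU22,LU24} for their later work on the subject. In the numbering of the January 2020 version of \cite{LU}, their three theorems are the following.
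\begin{itemize}
\item Compact pseudo-K\"ahler surfaces are stable (Theorem 2.13).
\item There is a holomorphic family of fourfolds over the unit disc whose central fibre is neutral Calabi-Yau and whose fibres with $\operatorname{Re}t\neq0$ are not pseudo-K\"ahler (Theorem 3.7).
\item The pseudo-K\"ahler property is unstable in every dimension $n\geq3$, and the two neutral properties are unstable in every even dimension $n\geq4$ (Theorem 3.8).
\end{itemize}
Their proof for surfaces combines families of Bott-Chern Laplacians, semicontinuity of the Bott-Chern and Aeppli numbers, and a result of Teleman \cite{Tel}. Their instability proofs reduce to invariant forms on nilmanifolds, by Nomizu's theorem \cite{Nom} and symmetrization \cite{Bel}, and then solve the equation $dF=0$ coefficient by coefficient. For the neutral properties this is carried out on a $4$-step nilmanifold of real dimension eight.

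We reprove the three theorems. Apart from elementary facts about differential forms, we use only the Hodge decomposition, the basic elliptic estimate for $d+d^*$, and the Sobolev embedding.

Section~\ref{pK} deals with the pseudo-K\"ahler property. For instability we keep the threefolds of \cite[Proposition 2.1]{LU} and their products with tori \cite[Remark 2.2]{LU}, but we view them as elliptic bundles over a torus. Averaging along the fibres, a simple case of the symmetrization idea, shows that the square of the curvature obstructs pseudo-K\"ahler metrics. This handles all dimensions at once (Theorem~\ref{unstable}). For surfaces we correct the given form by an explicit closed form (Theorem~\ref{surfaces}). The correction is due to Draghici, Li and Zhang \cite[Lemma 2.4 and Proposition 3.7]{DLZ}, who used it for positive forms. The resulting stability statement for positive forms on almost complex $4$-manifolds goes back to Donaldson \cite[Proposition 1]{Don}; see also \cite[Section 5]{DLZ2}. What we add is the remark that positivity plays no role, together with a direct estimate of the correction.

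In Section~\ref{neutral} we observe that, in even dimensions, the central fibre of the same family is already neutral Calabi-Yau. Hence no second construction is needed, and the exceptional curve $\operatorname{Re}t=0$ shrinks to the point $t=0$.

\section{Pseudo-K\"ahler manifolds}\label{pK}

\noindent
We first show that stability fails for $n\geq3$, and then that it holds for $n=2$. Throughout, $\Delta=\{t\in\C\mid |t|<1\}$.

\subsection{Instability in dimension at least three}\label{family}

Fix $n\geq3$, put $\Lambda=\Z[i]$, and let $(z,w)=(z_1,\dots,z_{n-1},w)$ be the coordinates of $\C^n$. Let $M$ be the quotient of $\C^n$ by the group $\Gamma$ of transformations
$$
(z,w)\longmapsto(z+m,\ w+\bar m_2z_1+l),\qquad m\in\Lambda^{n-1},\ l\in\Lambda .
$$
Translations in $w$ make $M$ a principal bundle with group $T=\C/\Lambda$ over the complex torus $B=\C^{n-1}/\Lambda^{n-1}$. We identify forms on $B$ with their pull-backs to $M$. For $t\in\Delta$, the forms
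$$
\omega=dw-\bar z_2\,dz_1,\qquad \omega_t=\omega+t\,\bar\omega
$$
descend to $T$-invariant forms on $M$. Let $X_t$ be $M$ with the $(1,0)$-coframe $dz_1,\dots,dz_{n-1},\omega_t$.

The $X_t$ form a holomorphic family. Indeed, put $w_t=w+t(\bar w-\bar z_1z_2)$. Since $|t|<1$, the functions $(t,z,w_t)$ are global coordinates on $\Delta\times\C^n$, and
$$
dw_t=\omega_t+\bar z_2\,dz_1-t\bar z_1\,dz_2+(\bar w-\bar z_1z_2)\,dt .
$$
So the $(1,0)$-forms of the complex structure given by these coordinates are spanned by the $\Gamma$-invariant forms $dt,dz_j,\omega_t$. This structure therefore descends to $\Delta\times M$, and the projection to $\Delta$ is a proper holomorphic submersion with fibres $X_t$.

The curvature $\kappa_t=d\omega_t$ is a $(1,1)$-form on $B$ with constant coefficients:
\begin{equation}\label{kappa}
\kappa_t=dz_1\wedge d\bar z_2+t\,d\bar z_1\wedge dz_2,
\qquad
\kappa_t\wedge\kappa_t=2t\,dz_1\wedge d\bar z_2\wedge d\bar z_1\wedge dz_2 .
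\end{equation}

\begin{theorem}\label{unstable}
For every $n\geq3$, the holomorphic family $\{X_t\}_{t\in\Delta}$ of compact complex $n$-folds has the following properties:
\begin{enumerate}
\item[\rm (i)] $X_0$ has pseudo-K\"ahler metrics of every signature $(2p,2q)$ with $p,q\geq1$ and $p+q=n$;
\item[\rm (ii)] for $t\neq0$, the manifold $X_t$ has no pseudo-K\"ahler metric.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Choose signs $\varepsilon_j=\pm1$ and consider the real $(1,1)$-form
\begin{equation}\label{F0}
F_0=i\Big(\omega\wedge d\bar z_2+dz_2\wedge\bar\omega+\sum_{j\neq2}\varepsilon_j\,dz_j\wedge d\bar z_j\Big).
\end{equation}
It is closed because $\kappa_0\wedge d\bar z_2=0$. The first two terms give a Hermitian form with one positive and one negative eigenvalue, and the other $n-2$ signs are arbitrary.

(ii) Suppose that $t\neq0$ and that $F$ is a pseudo-K\"ahler form on $X_t$, so that $\int_MF^n\neq0$. The compact connected group $T$ acts holomorphically on $X_t$. Replacing $F$ by its average over $T$ keeps it real, closed and of type $(1,1)$, and changes neither its de Rham class nor $\int_MF^n$. We may thus write
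$$
F=if\,\omega_t\wedge\bar\omega_t+\omega_t\wedge\theta+\bar\omega_t\wedge\bar\theta+G,
$$
where $f$ is a real function, $\theta$ a $(0,1)$-form and $G$ a $(1,1)$-form, all on $B$. The terms of $dF=0$ containing both $\omega_t$ and $\bar\omega_t$, only $\omega_t$, and neither of them, give respectively
\begin{equation}\label{three}
df=0,\qquad if\,\bar\kappa_t=-d\theta,\qquad \kappa_t\wedge\theta+\bar\kappa_t\wedge\bar\theta=-dG .
\end{equation}

On a torus, an exact form with constant coefficients is zero. The first two equations in \eqref{three} therefore give $f=0$ and $d\theta=0$. The coefficients of $\theta$ are then antiholomorphic functions on $B$, hence constant. So the left-hand side of the third equation has constant coefficients, and it vanishes too. Its part of type $(1,2)$ is
$$
\kappa_t\wedge\theta=0 .
$$
If $\theta$ were non-zero, it would divide $\kappa_t$, and we would get $\kappa_t\wedge\kappa_t=0$, contrary to \eqref{kappa}. Hence $\theta=0$, and $F=G$ comes from $B$. Since $\dim_\C B=n-1$, this gives $F^n=0$, a contradiction.
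\end{proof}

\begin{remark}
The proof applies to any holomorphic principal elliptic bundle over a complex torus having a connection form of type $(1,0)$ whose curvature $\kappa$ is a constant $(1,1)$-form. Such a bundle is pseudo-K\"ahler if and only if $\kappa\wedge\kappa=0$. For the converse, note that this equation says that the matrix of $\kappa$ has rank at most one. Then $\kappa=\alpha\wedge d\bar z_2$ in suitable linear coordinates, and \eqref{F0} is a pseudo-K\"ahler form. Instability thus comes from the fact that a matrix of rank one can be perturbed to rank two.
\end{remark}

\subsection{Stability in dimension two}\label{dim2}

We use two standard pointwise facts about a Hermitian metric on a complex surface: real forms of type $(2,0)+(0,2)$ are self-dual, and anti-self-dual forms have type $(1,1)$. As usual, we write a differentiable family of deformations as $X_t=(M,J_t)$, with $J_t$ depending smoothly on $t$.

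\begin{theorem}\label{surfaces}
Let $F$ be a pseudo-K\"ahler form on a compact complex surface $X_0$, and let $X_t=(M,J_t)$ be a differentiable family of deformations of $X_0$. For all sufficiently small $t$, the surface $X_t$ has a pseudo-K\"ahler form $F_t$ with the same signature as $F$.
\end{theorem}

\begin{proof}
Fix a positive definite Hermitian metric $g_0$ on $X_0$. Then $g_t=\frac12\big(g_0+g_0(J_t\cdot,J_t\cdot)\big)$ is Hermitian on $X_t$. Let $*_t$ be its Hodge operator on $2$-forms. The component of $F$ of type $(2,0)+(0,2)$ on $X_t$ is
$$
\varphi_t=\tfrac12\big(F-F(J_t\cdot,J_t\cdot)\big).
$$
It is $*_t$-self-dual, and it tends to $0$ in $C^\infty$ as $t\to0$.

The involution $*_t$ preserves the $g_t$-harmonic $2$-forms and interchanges exact and coexact ones. By uniqueness, the Hodge decomposition of $\varphi_t$ thus has the form
$$
\varphi_t=h_t+d\alpha_t+*_td\alpha_t,\qquad h_t=*_th_t\ \text{ harmonic}.
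$$
Put $\psi_t=h_t+2\,d\alpha_t$. The real closed form
$$
F_t:=F-\psi_t=(F-\varphi_t)+(*_td\alpha_t-d\alpha_t)
$$
has type $(1,1)$ on $X_t$, because the last bracket is anti-self-dual. Non-degeneracy and signature are preserved by uniformly small changes of $F$ and $J_0$, so it remains to show that $\psi_t\to0$ uniformly.

The definition of $\psi_t$ and the orthogonality of the Hodge decomposition give
\begin{equation}\label{psi}
\psi_t+*_t\psi_t=2\varphi_t,\qquad
\|\psi_t\|^2_{L^2(g_t)}\leq2\,\|\varphi_t\|^2_{L^2(g_t)} .
\end{equation}
Let $\|\cdot\|_k$ be the Sobolev $H^k$ norm of the fixed metric $g_0$. Since $\psi_t$ is closed, the elliptic estimate for the operator $d+d^*$ of $g_0$ reads
$$
\|\psi_t\|_3\leq C\big(\|d{*_0}\psi_t\|_2+\|\psi_t\|_0\big).
$$
By \eqref{psi} we have $d{*_0}\psi_t=d\big(2\varphi_t+(*_0-*_t)\psi_t\big)$. The metrics $g_t$ are uniformly equivalent for small $t$, so \eqref{psi} also bounds $\|\psi_t\|_0$ by a fixed multiple of $\|\varphi_t\|_0$. Hence
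$$
\|\psi_t\|_3\leq C'\|\varphi_t\|_3+C'\,\|{*_0}-{*_t}\|_{C^3}\,\|\psi_t\|_3 ,
$$
with $C'$ independent of $t$. For small $t$ the last term is at most $\frac12\|\psi_t\|_3$, and so $\|\psi_t\|_3\leq2C'\|\varphi_t\|_3\to0$. In real dimension four, $H^3$ embeds continuously in $C^0$, which completes the proof.
\end{proof}

The argument does not distinguish between even and odd first Betti number, and it does not use the Kodaira-Spencer theorem. It does not even use the integrability of $J_t$.

\section{Neutral K\"ahler and neutral Calabi-Yau manifolds}\label{neutral}

\noindent
Both constructions of Section~\ref{pK} keep track of the signature, so they apply to neutral metrics.

\subsection{Neutral K\"ahler surfaces}

The case of signature $(2,2)$ in Theorem~\ref{surfaces} gives the following statement. It was proved in \cite[Proposition 3.1]{LU} for surfaces with no K\"ahler metric.

\begin{corollary}
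If a compact complex surface has a neutral K\"ahler metric, then so do all its sufficiently small deformations.
\end{corollary}

The analogous statement for neutral Calabi-Yau surfaces \cite[Proposition 3.2]{LU} is a separate consequence of Petean's classification \cite{Pet}. It is not needed for the three theorems, and we do not reprove it.

\subsection{Instability in even dimension at least four}

We return to the family of Section~\ref{family}.

\begin{theorem}\label{CY}
For every even $n\geq4$ there is a holomorphic family $\{X_t\}_{t\in\Delta}$ of compact complex $n$-folds such that:
\begin{enumerate}
\item[\rm (i)] $X_0$ has a neutral Calabi-Yau structure;
\item[\rm (ii)] for $t\neq0$, the manifold $X_t$ has no pseudo-K\"ahler metric.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (ii) is Theorem~\ref{unstable}\,(ii). For (i), take half of the $n-2$ signs in \eqref{F0} positive and half negative, so that $F_0$ is neutral K\"ahler. The nowhere vanishing $(n,0)$-form
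$$
\Phi=dz_1\wedge\dots\wedge dz_{n-1}\wedge\omega=dz_1\wedge\dots\wedge dz_{n-1}\wedge dw
$$
is closed. Since $\nabla J=0$, we have $\nabla\Phi=\lambda\otimes\Phi$ for a complex $1$-form $\lambda$. As $\nabla$ is torsion-free, $\lambda\wedge\Phi=d\Phi=0$, so $\lambda$ has type $(1,0)$. Moreover, $\Phi\wedge\bar\Phi$ is a constant multiple of the parallel form $F_0^n$, so $\lambda+\bar\lambda=0$. Hence $\lambda=0$ and $\nabla\Phi=0$.
\end{proof}

\begin{remark}
Like the metrics in \cite[Proposition 3.4]{LU}, these are not flat. In the holomorphic coordinates $(z,w)$, the only non-constant entries of the Hermitian matrix of \eqref{F0} are $h_{1\bar2}=-\bar z_2$ and $h_{2\bar1}=-z_2$. Therefore
$$
R_{2\bar22\bar2}=-\partial_2\partial_{\bar2}h_{2\bar2}+h^{\bar ba}\,\partial_2h_{2\bar b}\,\partial_{\bar2}h_{a\bar2}=h^{\bar11}=\varepsilon_1\neq0 .
$$
On the other hand, for $n\geq4$ our manifolds are products of a threefold and a torus. The fourfold of \cite{LU} is irreducible and also disproves a conjecture of \cite{CFU}; our examples do not replace it for that purpose.
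\end{remark}

The case $n=4$ of Theorem~\ref{CY} contains \cite[Theorem 3.7]{LU}. Since neutral K\"ahler and neutral Calabi-Yau metrics are pseudo-K\"ahler, Theorems~\ref{unstable}, \ref{surfaces} and~\ref{CY} together give the following statement, which contains \cite[Theorems 2.13 and 3.8]{LU}.

\begin{theorem}
The pseudo-K\"ahler property of compact complex manifolds is stable in complex dimension $2$ and unstable in every complex dimension $n\geq3$. The neutral K\"ahler and neutral Calabi-Yau properties, which are defined only for even $n$, are unstable for every even $n\geq4$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Bel} F. A. Belgun, On the metric structure of non-K\"ahler complex surfaces, \emph{Math. Ann.} \textbf{317} (2000), 1--40.

\bibitem{CFU} L. A. Cordero, M. Fern\'andez, L. Ugarte, Pseudo-K\"ahler metrics on six-dimensional nilpotent Lie algebras, \emph{J. Geom. Phys.} \textbf{50} (2004), 115--137.

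\bibitem{Don} S. K. Donaldson, Two-forms on four-manifolds and elliptic equations, in \emph{Inspired by S. S. Chern}, Nankai Tracts Math. \textbf{11}, World Scientific, 2006, 153--172; arXiv:math/0607083.

\bibitem{DLZ} T. Draghici, T.-J. Li, W. Zhang, Symplectic forms and cohomology decomposition of almost complex four-manifolds, \emph{Int. Math. Res. Not.} (2010), no. 1, 1--17; arXiv:0812.3680.

\bibitem{DLZ2} T. Draghici, T.-J. Li, W. Zhang, On the $J$-anti-invariant cohomology of almost complex $4$-manifolds, \emph{Q. J. Math.} \textbf{64} (2013), 83--111; arXiv:1104.2511.

\bibitem{FPPS} A. Fino, H. Pedersen, Y.-S. Poon, M. W. S{\o}rensen, Neutral Calabi-Yau structures on Kodaira manifolds, \emph{Comm. Math. Phys.} \textbf{248} (2004), 255--268.

\bibitem{KS} K. Kodaira, D. C. Spencer, On deformations of complex analytic structures, III. Stability theorems for complex structures, \emph{Ann. of Math.} \textbf{71} (1960), 43--76.

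\bibitem{LU} A. Latorre, L. Ugarte, On the stability of compact pseudo-K\"ahler and neutral Calabi-Yau manifolds, \emph{J. Math. Pures Appl.} \textbf{145} (2021), 240--262; arXiv:2001.04821.

\bibitem{LU22} A. Latorre, L. Ugarte, Stability of pseudo-K\"ahler manifolds and cohomological decomposition, Springer, 2022, doi:10.1007/978-3-031-05379-5\_12.

\bibitem{LU24} A. Latorre, L. Ugarte, Nilmanifolds with non-nilpotent complex structures and their pseudo-K\"ahler geometry, arXiv:2407.18692.

\bibitem{Nom} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, \emph{Ann. of Math.} \textbf{59} (1954), 531--538.

\bibitem{Pet} J. Petean, Indefinite K\"ahler-Einstein metrics on compact complex surfaces, \emph{Comm. Math. Phys.} \textbf{189} (1997), 227--235.

\bibitem{Tel} A. Teleman, The pseudo-effective cone of a non-K\"ahlerian surface and applications, \emph{Math. Ann.} \textbf{335} (2006), 965--989.

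\end{thebibliography}

\end{document}
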